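# Exact Convex Estimation of Perturbed Elliptical Distributions with Gaussian Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract**—Elliptical distributions with unknown multiplicative perturbations are a standard model in robust signal processing. Their likelihood is not convex in the precision matrix, which has hindered the use of sparsity and of other convex structures. This paper removes the obstacle by replacing the term $-\log\det\Omega$ of the Gaussian cost with $2\log\int_0^\infty\det(\Omega+tR)^{-1/2}dt$, where $R$ is a reference matrix. The resulting cost is strictly convex in $\Omega$ and exactly Fisher consistent for every elliptical distribution in dimension at least three. It has a minimizer precisely when its Gaussian counterpart does. We then show that robustness is asymptotically free. With unknown mean, arbitrary perturbations and arbitrary scatter matrix, the noise in the cost is dominated, in every norm simultaneously, by $1+o(1)$ times that of $(1-o(1))N$ clean Gaussian samples. This holds as the dimension $K$ and the sample size $N$ grow, whatever their ratio, and requires no moment or conditioning assumption. Consequences include an oracle inequality for every sublinear regularizer, the Gaussian Cramér–Rao constant for linear structures, and the graphical lasso rate when $N\ll K$. A globally convergent algorithm computes the estimator with any Gaussian solver.

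## I. Introduction

Means and precision matrices are the inputs of most detection, classification and graph learning methods. For Gaussian data, the negative log-likelihood is convex in the precision matrix. Any convex prior can therefore be added to it, as in the graphical lasso (GLASSO) [1], and a large theory describes the resulting estimators.

Radar, financial and image data are often too heterogeneous for this model. They are better described by elliptical distributions, in which each sample carries an unknown scale factor [2]. Tyler's estimator [3] is insensitive to these factors, but its cost function is only geodesically convex [4]. Geodesic convexity covers many penalties [5], but not the $\ell_1$ norm of the precision matrix or general linear constraints. An unknown mean adds a further difficulty.

Ouzir, Pascal and Pesquet [6] addressed both issues for the multivariate generalized Gaussian distribution (MGGD). They obtained a convex problem through a change of variables and a prior on the scale factors. As they show, this prior biases the estimated factors. Their method also uses the shape exponent of the MGGD, and it imposes sparsity on the square root of the precision matrix. Two questions remain. Can one have convexity in the precision matrix together with exact consistency for all elliptical distributions? If so, how much accuracy is lost with respect to clean Gaussian data?

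This work answers both. Our first contribution is an exact convex formulation, obtained by changing the barrier of the Gaussian cost (Theorem III.2). Our second and main contribution is a comparison with the Gaussian problem whose constant tends to one (Theorem IV.1). It holds for an unknown mean, for all perturbations, for all scatter matrices and for all ratios $K/N$. Its consequences for regularized estimators are Corollaries IV.3–IV.5.

Section II presents the model and earlier work. Section III introduces the convex formulation, Section IV studies its statistical performance, and Section V gives an algorithm. Section VI concludes. Proofs are in the appendices.

**Notations:** $\mathcal S_K$, $\mathcal S_K^+$ and $\mathcal S_K^{++}$ are the symmetric, positive semidefinite and positive definite $K\times K$ matrices, and $\langle X,Y\rangle=\operatorname{tr}(XY)$. The Euclidean, Frobenius and operator norms are $\|\cdot\|$, $\|\cdot\|_{\rm F}$ and $\|\cdot\|_{\rm S}$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise, and $\|x\|_R^2=x^\top Rx$. The indicator function $\iota_{\mathcal V}$ equals $0$ on $\mathcal V$ and $+\infty$ elsewhere. The constants in $O(\cdot)$ and $\lesssim$ are absolute.

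## II. Problem Formulation

### A. Observation Model with Multiplicative Perturbations

Let $K\ge3$. We observe

$$
y_j=\mu+\tau_jC^{1/2}u_j,\qquad 1\le j\le N, \tag{1}
$$

where the $u_j$ are independent and uniform on the sphere of radius $\sqrt K$. The mean $\mu$, the scatter matrix $C\in\mathcal S_K^{++}$ and the numbers $\tau_j>0$ are unknown. The scale of $C$ is not identifiable, so we set $C_{11}=1$. The precision matrix is $\Theta=C^{-1}$.

The $\tau_j$ are arbitrary. By conditioning, they may also be random and independent of the $u_j$. They then absorb the radial variable of any elliptical law. Thus (1) contains Gaussian data, Student data, and the perturbed MGGD of [6] for every shape exponent.

### B. Previous Work on Estimating $(C,\mu,\tau)$

For known $\mu$, eliminating $\tau$ from the likelihood gives Tyler's cost

$$
\frac KN\sum_{j=1}^N\log\|y_j-\mu\|_\Omega^2-\log\det\Omega. \tag{2}
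$$

Its unconstrained minimizer attains the Gaussian error rate, up to constants, when $N\gtrsim K$ [7], [8]. Under general convex constraints, majorization–minimization methods do not certify a global minimum [9]. Hidden convexity is available for chordal graphs [10]. A semidefinite relaxation for covariance constraints, consistent as $N\to\infty$, is given in [11].

A second approach inserts a robust matrix into the Gaussian cost. Rank correlations yield Gaussian-order rates for sparse inverse correlation matrices [12]. The spatial sign covariance matrix is used in [13], under bounded eigenvalues and inverse-moment conditions, with an additional error term of order $K^{-1/2}$. Its risk for known mean and proportional $K$ and $N$ is studied in [14], and [15] combines it with preconditioning.

Spatial signs are biased. Their second moment is a known one-dimensional integral [16], [17], which [18] inverts by an iteration without a convergence proof. Formula (12) below is this integral written for a general reference matrix. We use it as the gradient of a convex barrier, in the spirit of convex moment matching in spectral estimation [19]. Removing the mean by pairwise differences is also classical [20].

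**Remark II.1.** When $N<K$, (2) is unbounded below on the matrices supported on any connected graph. Indeed, let $L$ be the graph Laplacian and $\Lambda=\operatorname{Diag}(y_1-\mu)$. At $\Omega=\Lambda^{-1}L\Lambda^{-1}+tI$, (2) equals $(K/N-1)\log t$ plus a term that stays bounded above as $t\to0$.

## III. Proposed Convex Formulation

### A. A Regularized Cost Function

Fix $R\in\mathcal S_K^+$ of rank $k\ge3$ and define

$$
\Phi_R(\Omega)=2\log\int_0^\infty\det(\Omega+tR)^{-1/2}\,dt\qquad(\Omega\in\mathcal S_K^+), \tag{3}
$$

with $\Phi_R=+\infty$ elsewhere.

A *regularizer* is a lower-semicontinuous, convex, positively homogeneous function $g:\mathcal S_K\to[0,+\infty]$ that is finite at some positive definite matrix. Homogeneity is natural because $C$ is defined up to scale. Examples are $\ell_1$ and group norms, indicators of closed convex cones (graphs, Toeplitz precision matrices, sign constraints), and their sums.

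Given a set $J$ of $n$ indices and weights $w_j>0$, we consider, for $\Omega\in\mathcal S_K^{++}$ and $m=\Omega\mu$,

$$
f(\Omega,m)=\frac1n\sum_{j\in J}w_j\|\Omega y_j-m\|^2_{\Omega^{-1}}+\Phi_R(\Omega)+g(\Omega).
$$

The first term is a sum of matrix-fractional functions, so $f$ is jointly convex by Proposition III.1 below. Minimizing in $m$ gives $m=\Omega\hat\mu$ and leaves

$$
F(\Omega)=\langle\hat S,\Omega\rangle+\Phi_R(\Omega)+g(\Omega), \tag{4}
$$

where

$$
\hat\mu=\frac{\sum_{j\in J}w_jy_j}{\sum_{j\in J}w_j},\qquad \hat S=\frac1n\sum_{j\in J}w_j(y_j-\hat\mu)(y_j-\hat\mu)^\top .
$$

The estimator $\hat\Omega$ is the minimizer of $F$.

### B. Study of the Cost Function

Let $\sigma_1,\dots,\sigma_K$ be the eigenvalues of $C^{1/2}\Omega C^{1/2}-I$. We measure errors by

$$
\ell(\Omega)=\sum_{i=1}^K\omega(|\sigma_i|),\qquad \omega(x)=x-\log(1+x).
$$

This loss is convex, coercive and affine invariant. For small errors it is equivalent to $\frac12\sum_i\sigma_i^2$. We also set

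$$
D(\Omega)=\Phi_R(\Omega)-\Phi_R(\Theta)-\langle\nabla\Phi_R(\Theta),\Omega-\Theta\rangle,\qquad \nu=\frac{\operatorname{tr}(RC)}{\lambda_{\max}(RC)}.
$$

**Proposition III.1.**

1. $\Phi_R$ is convex and lower-semicontinuous. On $\mathcal S_K^{++}$ it is smooth and strictly convex, and $\Phi_R(s\Omega)=\Phi_R(\Omega)-(K-2)\log s$ for $s>0$.
2. $H=\Phi_R+\log\det$ is concave and nondecreasing on $\mathcal S_K^{++}$.
3. If $\nu>2$, then for every $\Omega\in\mathcal S_K^+$,

$$
\frac{\nu-2}{\nu+2}\,\ell(\Omega)\le D(\Omega)\le\sum_{i=1}^K\big(\sigma_i-\log(1+\sigma_i)\big). \tag{5}
$$

The right side of (5) is the corresponding divergence for $-\log\det$. The new barrier therefore has nearly the Gaussian curvature as soon as $\nu$ is large, even when $k\ll K$.

**Theorem III.2 (Exactness).** Under (1), let $d=y_j-\mu$, or let $d=y_i-y_j$ with $i\ne j$. For every $R\in\mathcal S_K^+$ of rank at least three, the convex function

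$$
\Omega\mapsto\mathsf E\left[\frac{d^\top\Omega d}{d^\top Rd}\right]+\Phi_R(\Omega)
$$

does not depend on $\mu$ or $\tau$. Its unique minimizer is a positive multiple of $\Theta$.

*Proofs:* See Appendix A.

Taking for $\hat S$ the average of $dd^\top/\|d\|_R^2$ over all pairs thus gives a Fisher consistent convex estimator that needs no estimate of $\mu$ or $\tau$. One may simply take $R=I$.

**Proposition III.3.** Let $\hat S\in\mathcal S_K^+$. Then $F$ has a minimizer if and only if

$$
\langle\hat S,X\rangle+g(X)>0\quad\text{for every }X\in\mathcal S_K^+\setminus\{0\}. \tag{6}
$$

The minimizer is then unique and positive definite. The same condition characterizes existence when $\Phi_R$ is replaced with $-\log\det$.

*Proof:* See Appendix B.

In contrast with Remark II.1, the estimator exists exactly when the regularized Gaussian estimator built on the same matrix does.

### C. Choice of the Reference Matrix and Weights

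Exactness holds for every $R$, but accuracy depends on this choice. Since $R$ may have low rank, it can be learned from a few coordinates even when $N\ll K$.

Fix a small $\varepsilon>0$. Put $N_0=\lceil\varepsilon N\rceil$ and $k_0=\lceil N^{1/4}\rceil$. Let $k=K$ if $K\le2k_0$, and $k=k_0$ otherwise. Split the indices uniformly at random into sets $J_1,J_2,J$ of sizes $2N_0$, $N_0$ and $n=N-3N_0$.

1. Form $N_0$ disjoint differences of samples in $J_1$. Let $\hat C$ be Tyler's estimator for their first $k$ coordinates, scaled so that $\hat C_{11}=1$. Set $R=\operatorname{Diag}(\hat C^{-1}/k,\,0)$.
2. Let $\mu_0$ minimize $\sum_{i\in J_2}\|y_i-\mu_0\|_R$. Let $h>0$ solve
$$
\frac1{N_0}\sum_{i\in J_2}\min\Big(1,\frac h{\|y_i-\mu_0\|_R}\Big)=\eta,\qquad\eta=\varepsilon^{-3}N_0^{-1/2}.
$$
3. For $j\in J$, set $w_j=(\|y_j-\mu_0\|_R^2+h^2)^{-1}$.

The first two steps are standard problems in dimension $k\le4N^{1/4}$.

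## IV. Statistical Performance

Throughout this section, $R$ and the weights are those of Section III-C, and

$$
0<\varepsilon\le\varepsilon_0,\qquad K\ge\varepsilon^{-10},\qquad N\ge\varepsilon^{-40}, \tag{7}
$$

where $\varepsilon_0$ is a small absolute constant. The exponents have not been optimized. The point is that $\varepsilon$ can tend to zero whenever $\min(K,N)\to\infty$.

Let $W_n=\frac1n\sum_{j=1}^nx_jx_j^\top$, with independent $x_j\sim\mathcal N(0,C)$. The gradient at $\Theta$ of the unregularized Gaussian cost is $W_n-C$. We compare the gradient of our cost with it.

### A. Comparison with Clean Gaussian Data

**Theorem IV.1.** There is an absolute constant $c_0$ such that the following holds under (7), for all $\mu$, $C$ and $\tau$. There exist an event $\mathcal E$ of probability at least $1-c_0\varepsilon$ and a random scalar $\hat s$ such that, on $\mathcal E$,

$$
|\hat s-1|\le c_0\varepsilon\qquad\text{and}\qquad D\ge(1-\varepsilon)\ell .
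$$

Moreover, $Z=\hat S/\hat s+\nabla\Phi_R(\Theta)$ satisfies

$$
\mathsf E\big[\psi(Z)1_{\mathcal E}\big]\le\mathsf E\,\psi\big((1+c_0\varepsilon)(W_n-C)\big) \tag{8}
$$

for every even convex function $\psi:\mathcal S_K\to[0,\infty)$.

*Proof:* See Appendices C–E.

Here $n=(1-O(\varepsilon))N$. The function $\psi$ may be any power or exponential of any seminorm, and it may depend on $C$. The scalar $\hat s$ only reflects the unidentifiable scale and is not needed to compute the estimator.

**Remark IV.2.** If $\mu$ is known, use $w_j=\|y_j-\mu\|_R^{-2}$ and center $\hat S$ at $\mu$. Then (8) holds for every $K\ge3$, with $\hat s=(1+O(\varepsilon))K/(K-2)$; see Appendix E. By taking disjoint differences, this also covers an unknown mean in every dimension $K\ge3$, at the price of halving the sample. Theorem IV.1 avoids this loss.

### B. Regularized Estimators

Assume $g(\Theta)<\infty$. For $t>0$, define

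$$
\Xi_t(X)=\sup\big\{|\langle X,\Omega-\Theta\rangle|-\gamma\,(g(\Omega)-g(\Theta))\big\},
$$

where the supremum is over $\Omega\in\mathcal S_K^+$ with $\ell(\Omega)\le t$, and over $|\gamma-1|\le2c_0\varepsilon$.

**Corollary IV.3 (Any regularizer).** Let $\varphi:[0,\infty)\to[0,\infty)$ be increasing and convex. With probability at least

$$
1-c_0\varepsilon-\frac{\mathsf E\,\varphi\big(\Xi_t((1+c_0\varepsilon)(W_n-C))\big)}{\varphi((1-\varepsilon)t)},
$$

the estimator $\hat\Omega$ exists and $\ell(\hat s\hat\Omega)<t$.

Setting $\varepsilon=0$ gives the usual localization bound for the regularized Gaussian estimator on clean data. This corollary compares guarantees. The next one gives a sharp constant.

**Corollary IV.4 (Linear structure).** Let $g=\iota_{\mathcal V}$, where $\mathcal V$ is a $p$-dimensional subspace containing $\Theta$. Let $\Pi(X)$ be the orthogonal projection of $C^{-1/2}XC^{-1/2}$ onto $C^{1/2}\mathcal VC^{1/2}$. Assume $\mathsf E\|\Pi(W_n-C)\|_{\rm S}\le\varepsilon^2$. Then $\hat\Omega$ exists on an event $\mathcal E'$ of probability $1-O(\varepsilon)$, and

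$$
\mathsf E\big[\ell(\hat s\hat\Omega)1_{\mathcal E'}\big]\le\big(1+O(\sqrt\varepsilon)\big)\frac pN .
$$

The value $p/N$ is the Cramér–Rao bound on the mean of $\frac12\sum_i\sigma_i^2$ for $N$ clean Gaussian samples. It becomes $(p-1)/N$ if scale is disregarded. The assumption concerns Gaussian data only. It holds whenever $2p\le\varepsilon^4n$. It also holds for block-diagonal models with blocks of size at most $b$, when $(b+\log K)/(\varepsilon^4n)$ is small enough.

**Corollary IV.5 (Sparsity).** Suppose that $\Theta$ has $s$ nonzero entries, at most $d$ per row, and that $N\ge\log K$. Let $g=\lambda\|\cdot\|_1$ with

$$
\lambda=c_1\max_iC_{ii}\sqrt{\log K/N},
$$

where $c_1$ is a large absolute constant. If $\lambda d\|\Theta\|_{\rm S}\le1/32$, then with probability $1-O(\varepsilon)$,

$$
\ell(\hat s\hat\Omega)\le256\,\lambda^2s\|\Theta\|_{\rm S}^2 .
$$

This is the Gaussian order $s\log K/N$ of [21]. It allows $N\ll K$ and has no approximation term.

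*Proofs:* See Appendix F.

### C. Mean and Perturbations

**Proposition IV.6.** Let $\bar\tau$ be the harmonic mean of the $\tau_j$, and suppose $\min_j\tau_j\ge\varepsilon\bar\tau$. On an event $\mathcal E'$ of probability $1-O(\varepsilon)$, we have $\|y_j-\mu_0\|_R=(1+O(\varepsilon))\tau_j$ for all $j\in J$. Moreover,

$$
\mathsf E\big[\|\hat\mu-\mu\|_\Theta^21_{\mathcal E'}\big]\le(1+O(\varepsilon))\frac K{\sum_{j=1}^N\tau_j^{-2}} .
$$

*Proof:* See Appendix F.

The last fraction is the risk of the inverse-variance weighted mean that knows all the $\tau_j$. The assumption allows arbitrarily large outliers and is not used elsewhere.

### D. Proof Outline for Theorem IV.1

The weights estimate $(\tau_j^2+h^2)^{-1}$ within a factor $1+O(\varepsilon)$. With these ideal weights, the centered matrix $\hat S$ is dominated by Wishart noise with constant close to one. Three errors remain.

The first is the fluctuation of the weights, which is handled by symmetrization and contraction. The second is their effect on $\hat\mu$. It is a rank-two term, handled by conditioning on the first $k$ coordinates. The third is the bias caused by the dependence between $w_j$ and $u_j$. The barrier cancels its leading part exactly. What is left has Frobenius norm $O(\varepsilon/\sqrt n)$ after whitening, and any such matrix is dominated by $O(\varepsilon)$ times Wishart noise.

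## V. Proximal Algorithm

Since $H$ is concave, linearizing it majorizes $F$. Starting from any $\Omega_0\in\mathcal S_K^{++}$ with $g(\Omega_0)<\infty$, we iterate

$$
\Omega_{l+1}=\underset{\Omega\in\mathcal S_K^{++}}{\operatorname{argmin}}\ \langle\hat S+\nabla H(\Omega_l),\Omega\rangle-\log\det\Omega+g(\Omega). \tag{9}
$$

Each step is a Gaussian problem, for instance one GLASSO call. Let $Rv_i=\lambda_i\Omega v_i$ with $\lambda_i>0$ and the $v_i$ orthonormal for $\Omega$, $1\le i\le k$. Then

$$
\nabla H(\Omega)=\sum_{i=1}^k\Big(\int_0^\infty\frac{t\lambda_i}{1+t\lambda_i}\,\pi(dt)\Big)v_iv_i^\top ,
$$

where $\pi$ is the probability measure with density proportional to $\prod_i(1+t\lambda_i)^{-1/2}$. Only one-dimensional integrals are needed.

Iteration (9) is a Bregman proximal gradient method [22] for the divergence $B(X,Y)=\operatorname{tr}(XY^{-1})-\log\det(XY^{-1})-K$.

**Proposition V.1.** Under (6), the iterates are well defined, $\Omega_l\to\hat\Omega$, and

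$$
F(\Omega_l)-F(\hat\Omega)\le B(\hat\Omega,\Omega_0)/l .
$$

*Proof:* See Appendix G.

## VI. Conclusion

Robust estimation of a precision matrix admits an exact convex formulation. With suitable weights, it has the existence condition of the Gaussian problem and, to first order, its curvature and noise level, although the mean and the perturbations are unknown.

The joint Tyler recursion discussed in [6] is bypassed here, and its convergence is not addressed. The thresholds in (7) are far from practical sizes, and no numerical experiments are reported. Sharper thresholds and convex constraints on $C$ itself are left for future work.

## Appendices

### A. Proofs of Proposition III.1 and Theorem III.2

Let $\Omega\in\mathcal S_K^{++}$ and $x\sim\mathcal N(0,\Omega^{-1})$. For $t\ge0$,

$$
\mathsf Ee^{-t\|x\|_R^2/2}=\sqrt{\frac{\det\Omega}{\det(\Omega+tR)}},\qquad
\mathsf E\big[xx^\top e^{-t\|x\|_R^2/2}\big]=\sqrt{\frac{\det\Omega}{\det(\Omega+tR)}}\,(\Omega+tR)^{-1}. \tag{10}
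$$

These expressions and their derivatives in $\Omega$ are $O(t^{-k/2})$, with constants locally uniform in $\Omega$. Since $k\ge3$, $\Phi_R$ is smooth. Set $\zeta(\Omega)=\mathsf E\|x\|_R^{-2}$. Integrating (10) gives

$$
\Phi_R(\Omega)=-\log\det\Omega+2\log(2\zeta(\Omega)), \tag{11}
$$

$$
\mathsf E\big[xx^\top/\|x\|_R^2\big]=-\zeta(\Omega)\nabla\Phi_R(\Omega). \tag{12}
$$

*Part 1.* The integrand in (3) is log-convex in $\Omega$, so Hölder's inequality gives convexity. Fatou's lemma gives lower semicontinuity. The substitution $t\mapsto st$ gives the scaling identity. Strict convexity follows from (13) below, since $\Theta$ is arbitrary there.

*Part 2.* Write $R=VV^\top$ with $V$ of size $K\times k$, and let $v=Vz$ with $z\sim\mathcal N(0,I_k)$. Then $\|x\|_R^2$ has the law of $v^\top\Omega^{-1}v$. Hence

$$
\zeta(\Omega)=\mathsf E\frac1{v^\top\Omega^{-1}v}=\mathsf E\min_{a^\top v=1}a^\top\Omega a .
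$$

This function is concave and nondecreasing, and so is $H=2\log(2\zeta)$.

*Part 3.* Concavity of $H$ gives the upper bound. For the lower bound, put $A=C^{1/2}RC^{1/2}$. Rescaling $R$ changes $\Phi_R$ by a constant, so we may assume $\|A\|_{\rm S}=1$. Let

$$
\Delta=C^{1/2}\Omega C^{1/2}-I,\qquad\Delta_t=(I+tA)^{-1/2}\Delta(I+tA)^{-1/2},
$$

and let $\pi$ have density proportional to $\det(I+tA)^{-1/2}$. By Jensen's inequality,

$$
D(\Omega)=2\log\mathsf E_\pi\det(I+\Delta_t)^{-1/2}+\mathsf E_\pi\operatorname{tr}\Delta_t\ \ge\ \mathsf E_\pi\big[\operatorname{tr}\Delta_t-\log\det(I+\Delta_t)\big].
$$

By Ostrowski's theorem [23, Thm. 4.5.9], the eigenvalues of $\Delta_t$ are $\theta_i\sigma_i$ with $(1+t)^{-1}\le\theta_i\le1$. Also, $x-\log(1+x)\ge\omega(|x|)$, and $\omega(x)/x^2$ is decreasing on $(0,\infty)$. Therefore

$$
D(\Omega)\ge\mathsf E_\pi\big[(1+t)^{-2}\big]\,\ell(\Omega). \tag{13}
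$$

Let $a_i\in[0,1]$ be the eigenvalues of $A$, so that $\sum_ia_i=\nu$. The function $(1+t)^{\nu/2}\det(I+tA)^{-1/2}$ is nonincreasing, because $\sum_ia_i/(1+ta_i)\ge\nu/(1+t)$. Thus $\pi$ is stochastically smaller than the law with density proportional to $(1+t)^{-\nu/2}$. Under that law, the mean of $(1+t)^{-2}$ is $(\nu-2)/(\nu+2)$. This proves (5). ∎

*Proof of Theorem III.2.* In both cases, $C^{-1/2}d$ is rotation invariant and almost surely nonzero. So $dd^\top/\|d\|_R^2$ has the law of $xx^\top/\|x\|_R^2$ with $x\sim\mathcal N(0,C)$. By (12) and the scaling identity, its mean is

$$
-\zeta(\Theta)\nabla\Phi_R(\Theta)=-\nabla\Phi_R\big(\Theta/\zeta(\Theta)\big).
$$

Hence $\Theta/\zeta(\Theta)$ is a stationary point. It is the unique minimizer by Part 1. ∎

### B. Proof of Proposition III.3

We first show that a singular $\Omega_0\in\mathcal S_K^+$ with $F(\Omega_0)<\infty$ is not a minimizer. Choose $\Omega_1\succ0$ with $g(\Omega_1)<\infty$, and $a>0$ with $\Omega_1\succeq aR$. For $0<s<1$, monotonicity and scaling give

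$$
\Phi_R\big((1-s)\Omega_0+s\Omega_1\big)\le\Phi_R(\Omega_0+saR)-(K-2)\log(1-s).
$$

Now $\exp(\Phi_R(\Omega_0+saR)/2)=\int_{sa}^\infty\det(\Omega_0+tR)^{-1/2}dt$, whose right derivative at $s=0$ is $-\infty$. The other terms of $F$ increase at most linearly along the segment. So $F$ decreases initially. Minimizers are therefore positive definite, and there is at most one.

Suppose (6) holds. By compactness and homogeneity, $\langle\hat S,\Omega\rangle+g(\Omega)\ge c\operatorname{tr}\Omega$ on $\mathcal S_K^+$ for some $c>0$. Also $\Phi_R(\Omega)\ge\Phi_R(I)-(K-2)\log\operatorname{tr}\Omega$. Thus $F$ is coercive and has a minimizer.

Suppose (6) fails at $X$. Since $g$ is subadditive and $\nabla\Phi_R\prec0$, we have $F(\Omega+X)<F(\Omega)$ at every positive definite point where $F$ is finite. So there is no minimizer.

The last two arguments apply equally to $-\log\det$. ∎

### C. Comparison with Wishart Noise

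Let $\Gamma$ be an $n\times K$ standard Gaussian matrix with rows $z_j^\top$, and put $T=\Gamma^\top\Gamma-nI$. For a random symmetric matrix $X$, write $X\triangleleft\lambda$ if

$$
\mathsf E\psi(X)\le\mathsf E\psi(\lambda T)\quad\text{for all even convex }\psi:\mathcal S_K\to[0,\infty).
$$

Convexity and evenness give the following rules.

- If $X\triangleleft\lambda$ and $X'\triangleleft\lambda'$, then $X\pm X'\triangleleft\lambda+\lambda'$, whatever their dependence.
- The relation survives increasing $\lambda$, taking a conditional expectation of $X$, and multiplying $X$ by any random number in $[-1,1]$.
- If the relation holds conditionally on a $\sigma$-field, it holds unconditionally.

Call an $n\times K'$ matrix *spherical* if its rows are independent and uniform on the sphere of radius $\sqrt{K'}$.

**Lemma C.1.**

(a) If $\|X\|_{\rm F}\le\lambda\sqrt n$ almost surely, then $X\triangleleft3\lambda$.

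(b) Let $G$ be a spherical $n\times K'$ matrix with $K'\le K$. Let $M$ be deterministic and symmetric, with spectrum in $[-\lambda_-,\lambda_+]$, where $\lambda_\pm\ge0$. Then $G^\top MG-(\operatorname{tr}M)I$, placed as a diagonal block, is $\triangleleft(\lambda_++\lambda_-)(1+O(1/K'))$.

(c) Let $k\le n/4$ and let $G$ be a spherical $n\times(K-k)$ matrix. Let $V$ be a deterministic $n\times k$ matrix with $\|V\|_{\rm S}\le\lambda\sqrt n$. The symmetric matrix with zero diagonal blocks and lower block $G^\top V$ is $\triangleleft3\lambda$.

*Proof.* (a) The variable $\langle T,\Delta\rangle$ is a sum of independent centered variables of kurtosis $15$, and its variance is $2n\|\Delta\|_{\rm F}^2$. Hölder's inequality gives

$$
\mathsf E|\langle T,\Delta\rangle|\ge\sqrt{2n/15}\,\|\Delta\|_{\rm F}\ge\sqrt n\,\|\Delta\|_{\rm F}/3 .
$$

Fix a value of $X$ and a subgradient $\Delta$ of $\psi$ at $X$. Evenness yields

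$$
\psi(3\lambda T)\ge\psi(X)+3\lambda|\langle T,\Delta\rangle|-\langle X,\Delta\rangle .
$$

Taking the expectation over $T$ proves (a).

(b) A diagonal block of $T$, padded with zeros, is a conditional expectation of $T$. So it suffices to treat $K'=K$.

Realize $z_j$ as $\chi_j$ times the $j$th row of $G$, with independent $\chi_j=\|z_j\|/\sqrt K$. Then $\mathsf E\chi_j^2=1$, and $(\mathsf E\chi_j)^{-2}=1+\gamma$ with $0\le\gamma\lesssim1/K$. Let $M'=(1+\gamma)M-\gamma\operatorname{Diag}(M)$. Then

$$
\mathsf E[\Gamma^\top M'\Gamma\mid G]=G^\top MG,\qquad\operatorname{tr}M'=\operatorname{tr}M .
$$

The spectrum of $M'$ lies within $\gamma(\lambda_++\lambda_-)$ of $[-\lambda_-,\lambda_+]$. By rotation invariance, $\Gamma^\top M'\Gamma-(\operatorname{tr}M')I$ has the law of $\sum_jm_j(z_jz_j^\top-I)$, where the $m_j$ are the eigenvalues of $M'$.

If all $m_j\in[0,a]$, such a sum is $\triangleleft a$. Indeed, the expectation of $\psi$ is convex in $(m_j)$ and so is largest at a vertex of $[0,a]^n$. At a vertex, the sum is a conditional expectation of $aT$. Applying this to the positive and negative parts of $(m_j)$ proves (b).

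(c) Split $\Gamma=(\Gamma_1,\Gamma_2)$ into $k$ and $K-k$ columns, and let $\Gamma'$ be a standard Gaussian $(K-k)\times k$ matrix. Coupling as in (b) gives $G^\top V=\mathsf E[\Gamma_2^\top V\mid G]/\mathsf E\chi_j$, with $\mathsf E\chi_j\ge\sqrt{2/\pi}$. The rows of $\Gamma_2^\top V$ are independent Gaussian vectors with covariance at most $\lambda^2nI$. Thus $\Gamma_2^\top V$ has the law of a conditional expectation of $\lambda\sqrt n\,\Gamma'$.

Next, let $\Gamma_1=O\Lambda$ be the polar decomposition. Its factors are independent, and $\mathsf E\Lambda=aI$. The expected least singular value of $\Gamma_1$ is at least $\sqrt n-\sqrt k$ [24, Thm. II.13], so $a\ge\sqrt n/2$. Hence $\mathsf E[\Gamma_2^\top\Gamma_1\mid\Gamma_2,O]=a\Gamma_2^\top O$ has the law of $a\Gamma'$.

Finally, the off-diagonal part of $T$ is $(T-T')/2$, where $T'$ is obtained by changing the sign of $\Gamma_1$. It is therefore $\triangleleft1$. Since $2\sqrt{\pi/2}<3$, (c) follows. ∎

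Let $u$ be uniform on the sphere of radius $\sqrt K$, and let $Y=uu^\top-I$. Since $Y$ is a conditional expectation of $zz^\top-I$, we have $\operatorname{Var}\langle Y,\Delta\rangle\le2\|\Delta\|_{\rm F}^2$. By Cauchy–Schwarz, for every square-integrable function $\phi$ of $u$,

$$
\|\mathsf E[\phi Y]\|_{\rm F}\le\sqrt{2\operatorname{Var}\phi},\qquad\|\mathsf E[\phi u]\|\le\sqrt{\mathsf E\phi^2}. \tag{14}
$$

### D. Accuracy of the Preliminary Estimates

We use one external result on Tyler's estimator [8, Thm. 1.1]. For small $\varepsilon$, given $N_0\ge c\,k/\varepsilon^2$ independent elliptical directions in $\mathbb R^k$ with scatter $\Sigma$, a positive multiple $\hat\Sigma$ of Tyler's estimator satisfies $\|I-\Sigma^{1/2}\hat\Sigma^{-1}\Sigma^{1/2}\|_{\rm S}\le\varepsilon$ with probability at least $1-e^{-c'\varepsilon^2N_0}$. Here $c$ and $c'$ are absolute constants.

Write $C=LL^\top$ with $L$ lower triangular. After a common rotation of the $u_j$, we have $y_j-\mu=\tau_jLu_j$. Split $u_j=(u_{j,1},u_{j,2})$ into $k$ and $K-k$ coordinates. Then $L^\top RL=\operatorname{Diag}(A_0,0)$. The quoted result and the normalization $\hat C_{11}=C_{11}$ give, with probability $1-O(\varepsilon)$,

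$$
\|kA_0-I\|_{\rm S}\lesssim\varepsilon. \tag{15}
$$

Put $a_j=A_0^{1/2}u_{j,1}$. There is a vector $\delta\in\mathbb R^k$, the image of $\mu_0-\mu$, such that $\|y_j-\mu_0\|_R=\|\tau_ja_j-\delta\|$ for all $j$.

Let $\mathcal G_j$ be the event $\big|\|u_{j,1}\|^2/k-1\big|\le\varepsilon$. It is certain if $k=K$. Otherwise $\varepsilon^2k\ge N^{1/5}$, and chi-square concentration gives $\mathsf P(\mathcal G_j^c)\le N^{-8}$. Under (15), $\|a_j\|^2=1+O(\varepsilon)$ on $\mathcal G_j$.

We also record that (7) implies

$$
\varepsilon^{-10}\le k\lesssim\varepsilon^{10}\sqrt n,\qquad \sqrt n\le n\eta\lesssim\varepsilon^{-7/2}\sqrt n,\qquad\eta\le\varepsilon^{16}. \tag{16}
$$

Define $\vartheta(t)=\frac1N\sum_{j=1}^N\min(1,t/\tau_j)$. Let $t_0$ and $t_1$ solve $\vartheta(t_0)=\varepsilon\eta$ and $\vartheta(t_1)=16\eta$.

**Lemma D.1.** With probability $1-O(\varepsilon)$, (15) holds, $\|\delta\|\le6\varepsilon h$, and $h\le t_1$. In particular,

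$$
\sum_{j\in J}\min(1,h/\tau_j)\lesssim n\eta. \tag{17}
$$

*Proof.* Let $\vartheta_2$ be the average defining $\vartheta$, taken over $J_2$. Sampling without replacement gives $\operatorname{Var}\vartheta_2(t)\le\vartheta(t)/N_0$. So, with probability $1-O(\varepsilon)$, we have $\vartheta/2\le\vartheta_2\le3\vartheta/2$ at $t_0$ and $t_1$. Condition on such a split and on a matrix $R$ satisfying (15).

For $i\in J_2$, put

$$
x_i=\tau_ia_i,\qquad e_i=a_i/\|a_i\|,\qquad\alpha_i=\min(1,t_0/\tau_i).
$$

Let $\alpha=\sum_i\alpha_i$, so that $\alpha\ge\varepsilon^{-2}\sqrt{N_0}/2$. The $e_i$ are independent and symmetric, with $\mathsf Ee_ie_i^\top\preceq O(1/k)I$. Hence

$$
\mathsf E\Big\|\sum_ie_i\Big\|^2=N_0,\qquad\mathsf E\Big\|\sum_i\alpha_ie_ie_i^\top\Big\|_{\rm F}^2\lesssim\alpha+\alpha^2/k .
$$

With probability $1-O(\varepsilon)$, therefore, all $\mathcal G_i$ hold and

$$
\Big\|\sum_ie_i\Big\|\le\sqrt{N_0}/\varepsilon,\qquad\Big\|\sum_i\alpha_ie_ie_i^\top\Big\|_{\rm S}\le\alpha/2 .
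$$

For every vector $b$,

$$
\|x_i-b\|-\|x_i\|+e_i^\top b\ge\frac{\|b\|^2-(e_i^\top b)^2}{2(\|x_i\|+\|b\|)} .
$$

Take $\|b\|=t_0$, use $\|x_i\|\le2\tau_i$, and sum over $i$. This gives

$$
\sum_i\big(\|x_i-b\|-\|x_i\|\big)\ge t_0\big(\alpha/12-\sqrt{N_0}/\varepsilon\big)>0 .
$$

By convexity, $\|\delta\|<t_0$.

Let $\hat\vartheta(t)=\frac1{N_0}\sum_i\min(1,t/\|x_i-\delta\|)$, so that $\hat\vartheta(h)=\eta$. For $t\ge t_0$, the numbers $\max(t,\|x_i-\delta\|)$ and $\max(t,\tau_i)$ are within a factor $4$ of each other. The same is then true of $\hat\vartheta(t)$ and $\vartheta_2(t)$. Thus

$$
\hat\vartheta(t_0)\le6\varepsilon\eta<\eta<2\eta\le\hat\vartheta(t_1),
$$

and $t_0<h<t_1$. Since $\hat\vartheta(t)/t$ is nonincreasing, $\eta\le6\varepsilon\eta h/t_0$. Hence $\|\delta\|\le t_0\le6\varepsilon h$. ∎

### E. Proof of Theorem IV.1

Condition on the split and on the samples in $J_1\cup J_2$, in the event of Lemma D.1. The vectors $(u_j)_{j\in J}$ remain independent and uniform.

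Make the linear change of coordinates $L^{-1}$. It preserves even convex functions and changes $\Phi_R$ by a constant. We may thus assume $C=\Theta=I$ and $R=\operatorname{Diag}(A_0,0)$. By (15), $\nu\ge k/2$. Together with (5) and (16), this gives $D\ge(1-\varepsilon)\ell$.

*1) The weights.* Put

$$
\kappa_j=h/\tau_j,\qquad w_j^0=(\tau_j^2+h^2)^{-1},\qquad\rho_j=\tau_j^2w_j,\qquad\rho_j^0=\tau_j^2w_j^0\le1 .
$$

On $\mathcal G_j$, the bound $\|\delta\|\le6\varepsilon h$ gives $w_j=(1+O(\varepsilon))w_j^0$. Outside $\mathcal G_j$, replace $w_j$ with $w_j^0$. This changes $\hat S$ and $\hat\mu$ with probability at most $N^{-7}$, and we exclude that event from $\mathcal E$. From now on, $w_j$ and $\rho_j$ denote the modified weights. They are functions of $u_{j,1}$ alone.

Let $\rho_j^*=\|a_j\|^{-2}$ and $\bar\rho=\mathsf E\rho_j^*$. These are the exact weights of Theorem III.2. We claim that

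$$
\sqrt{\operatorname{Var}(\rho_j-\rho_j^*)}\lesssim\frac{\min(1,\kappa_j)}{\sqrt k}+N^{-2},\qquad|\mathsf E(\rho_j-\rho_j^*)|\lesssim\min(1,\kappa_j)+N^{-2}, \tag{18}
$$

$$
\operatorname{Var}\rho_j^*\lesssim1/k,\qquad\bar\rho=1+O(\varepsilon),\qquad\|\mathsf E[w_j\tau_ju_j]\|\lesssim\|\delta\|w_j^0/\sqrt k. \tag{19}
$$

To prove this, write $v=\|a_j\|^2$, $q=2a_j^\top\delta/\tau_j$ and $r=\kappa_j^2+\|\delta\|^2/\tau_j^2$. We have

$$
\mathsf Ev=1+O(\varepsilon),\qquad\operatorname{Var}v\le2\|A_0\|_{\rm F}^2\lesssim1/k,\qquad\mathsf Eq^2\lesssim\|\delta\|^2/(k\tau_j^2)\lesssim\kappa_j^2/k .
$$

On $\mathcal G_j$, $v=1+O(\varepsilon)$, $|q|\lesssim\varepsilon\kappa_j$, and

$$
\rho_j-\rho_j^*=\frac1{v-q+r}-\frac1v .
$$

In this range, $v-q+r\ge(1+\kappa_j^2)/2$. So the right side and its derivative in $v$ are $O(\min(1,\kappa_j))$, and its derivative in $q$ is $O((1+\kappa_j^2)^{-2})$. Comparing with its value at $(\mathsf Ev,0)$ gives the main terms in (18). The same argument for $1/v$ gives the first two statements of (19).

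The event $\mathcal G_j^c$ contributes $O(N^{-2})$ to these $L^2$ bounds, by Hölder's inequality and $\mathsf E(\rho_j^*)^4\lesssim1$. This moment bound follows from $\rho_j^*\lesssim k/\|u_{j,1}\|^2$ and

$$
\mathsf E\|u_{j,1}\|^{-8}\le\mathsf E(\chi_k^2)^{-4}\lesssim k^{-4},
$$

where the first inequality is Jensen's, applied to the Gaussian radius.

Finally, $\mathcal G_j$ is invariant under $u_j\mapsto-u_j$. The odd part of $\rho_j$ vanishes outside $\mathcal G_j$ and is $O(|q|/(1+\kappa_j^2))$ on it. The second inequality of (14) then gives the last statement of (19).

*2) Decomposition.* Let $G$ have rows $u_j^\top$, $j\in J$, and let $Y_j=u_ju_j^\top-I$. Define $\xi\in\mathbb R^n$ by $\xi_j=w_j\tau_j/(\sum_iw_i)^{1/2}$. Then

$$
n\hat S=G^\top\big(\operatorname{Diag}(\rho_j)-\xi\xi^\top\big)G .
$$

Define $\xi_0$ in the same way from the $w_j^0$, and set

$$
M_0=\operatorname{Diag}(\rho_j^0)-\xi_0\xi_0^\top,\qquad P=\xi\xi^\top-\xi_0\xi_0^\top .
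$$

We have $\xi_0=\operatorname{Diag}(\rho_j^0)^{1/2}e$ for a unit vector $e$. Hence $\|\xi_0\|\le1$ and $0\preceq M_0\preceq I$. Also $\|\xi-\xi_0\|\lesssim\varepsilon$, so $\|P\|_{\rm S}\lesssim\varepsilon$.

Let $\beta=O(\varepsilon)$ be the scalar chosen in Step 4, and put

$$
\bar S=\mathsf E[\rho_j^*u_ju_j^\top]/\bar\rho,\qquad ns=\sum_j\rho_j-\|\xi_0\|^2-\beta .
$$

Since $\mathsf E[\rho_j^*Y_j]=\bar\rho(\bar S-I)$, direct expansion gives

$$
n(\hat S-s\bar S)=X_0+X_1-X_2+X_3, \tag{20}
$$

where

$$
\begin{aligned}
X_0&=G^\top M_0G-(\operatorname{tr}M_0)I,\\
X_1&=\sum_j\Big((\rho_j-\rho_j^0)Y_j-\mathsf E\big[(\rho_j-\rho_j^0)Y_j\big]\Big),\\
X_2&=G^\top PG-\beta I,\\
X_3&=\sum_j\mathsf E\big[(\rho_j-\rho_j^*)Y_j\big]+n(\bar\rho-s)(\bar S-I).
\end{aligned}
$$

*3) The terms $X_0$ and $X_1$.* Lemma C.1(b) gives $X_0\triangleleft1+O(1/K)$.

The summands of $X_1$ are independent and centered, and $|\rho_j-\rho_j^0|\le c\varepsilon$ for an absolute constant $c$. Let $\epsilon_j$ be independent random signs. Symmetrization and the contraction principle [25, Lemma 6.3, Thm. 4.4], whose proofs apply to any convex $\psi$, give

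$$
\mathsf E\psi(X_1)\le\mathsf E\psi\Big(2\sum_j\epsilon_j(\rho_j-\rho_j^0)Y_j\Big)\le\mathsf E\psi\Big(2c\varepsilon\sum_j\epsilon_jY_j\Big).
$$

Conditioning on the signs and applying Lemma C.1(b) with $M=\operatorname{Diag}(\epsilon_j)$ yields $X_1\triangleleft O(\varepsilon)$.

*4) The term $X_2$.* Split $G=(G_1,G_2)$ into $k$ and $K-k$ columns. Put $b=G_1^\top\xi$, $b_0=G_1^\top\xi_0$ and $w^0=\sum_jw_j^0$. Independence and (19) give

$$
\mathsf E\|b_0\|^2\le k,\qquad\mathsf E\|b\|^2\lesssim k+\|\delta\|^2w^0/k .
$$

Since $h^2w_j^0\le\min(1,\kappa_j)$, (17) gives $\|\delta\|^2w^0\lesssim\varepsilon^2n\eta$. By (16), both expectations are $O(\varepsilon^8\sqrt n)$. Thus the event

$$
\mathcal E_1=\big\{\|b\|^2+\|b_0\|^2\le\varepsilon\sqrt n\big\}
$$

has probability $1-O(\varepsilon)$. It depends only on $G_1$.

If $k=K$, set $\beta=0$. If $k<K$, then $k\le K/2$, and $G_2=\Lambda G'$. Here $G'$ is spherical and independent of $G_1$, and $\Lambda$ is diagonal with

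$$
\Lambda_{jj}^2=\frac{K-\|u_{j,1}\|^2}{K-k}\le2 .
$$

In this case set $\beta=\operatorname{tr}(\Lambda P\Lambda)$. It is $O(\varepsilon)$ because $P$ has rank at most two.

Condition on $G_1$, in $\mathcal E_1$. Then $P$, $\Lambda$ and $\beta$ are fixed, and the blocks of $X_2$ are as follows.

- The upper block is $bb^\top-b_0b_0^\top-\beta I_k$. Its Frobenius norm is $O(\varepsilon\sqrt n)$, so Lemma C.1(a) applies.
- The lower block is $G'^\top(\Lambda P\Lambda)G'-\operatorname{tr}(\Lambda P\Lambda)I$. Lemma C.1(b) applies, with $\|\Lambda P\Lambda\|_{\rm S}\lesssim\varepsilon$.
- The off-diagonal block is $G'^\top V$ with $V=\Lambda(\xi b^\top-\xi_0b_0^\top)$. Lemma C.1(c) applies, with $\|V\|_{\rm S}\lesssim(\varepsilon\sqrt n)^{1/2}\le\varepsilon\sqrt n$.

The last two blocks are absent if $k=K$. In both cases, $X_21_{\mathcal E_1}\triangleleft O(\varepsilon)$.

*5) The term $X_3$.* Since $\operatorname{Var}\rho_j\lesssim\varepsilon^2$, the event

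$$
\mathcal E_2=\Big\{\Big|\sum_j(\rho_j-\mathsf E\rho_j)\Big|\le\sqrt n\Big\}
$$

has probability $1-O(\varepsilon^2)$. On it, (16)–(18) give $|s-\bar\rho|\lesssim\eta$. By (14) and (19), $\|\bar S-I\|_{\rm F}\lesssim k^{-1/2}$. Using (14) and (16)–(18) for the remaining sum, we obtain on $\mathcal E_2$

$$
\|X_3\|_{\rm F}\lesssim n\eta/\sqrt k+1/N\lesssim\varepsilon\sqrt n .
$$

Hence $X_31_{\mathcal E_2}\triangleleft O(\varepsilon)$ by Lemma C.1(a).

*6) Conclusion.* Let $\mathcal E$ be the intersection of the event of Lemma D.1, $\mathcal E_1$, $\mathcal E_2$ and all the $\mathcal G_j$. A standard Gaussian vector has independent norm and direction, so $\zeta(I)=\bar\rho K/(K-2)$. Identity (12) therefore reads

$$
\bar S=-\frac K{K-2}\nabla\Phi_R(I).
$$

Set $\hat s=sK/(K-2)$. On $\mathcal E$, we have $\hat s=1+O(\varepsilon)$ and $Z=(\hat S-s\bar S)/\hat s$. By (20) and Steps 3–5,

$$
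nZ1_{\mathcal E}\triangleleft1+O(\varepsilon).
$$

Since $T/n$ has the law of $W_n-I$, averaging over the conditioning proves (8). ∎

*Proof of Remark IV.2.* Take $\delta=0$ and $h=0$, and omit the terms involving $\xi$, $\xi_0$ and $\beta$. Then $X_2=0$, and $X_0=\sum_jY_j$ is a conditional expectation of $T$, so $X_0\triangleleft1$. If $k<K$, then $k\ge\varepsilon^{-10}$ and the other estimates are unchanged. If $k=K$, then $\rho_j=\rho_j^*=1+O(\varepsilon)$. So $\|\bar S-I\|_{\rm F}\lesssim\varepsilon$ by (14), and $\|X_3\|_{\rm F}\lesssim\varepsilon\sqrt n$ on $\mathcal E_2$. Step 6 applies, using only $1/\hat s\le1+O(\varepsilon)$. ∎

### F. Proofs of Corollaries IV.3–IV.5 and Proposition IV.6

Work on $\mathcal E$ and put $\gamma=1/\hat s$. By the homogeneity of $g$ and the scaling of $\Phi_R$, the matrix $\hat s\hat\Omega$ minimizes

$$
Q(\Omega)=\langle Z,\Omega-\Theta\rangle+D(\Omega)+\gamma\,(g(\Omega)-g(\Theta)),
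$$

and $Q(\Theta)=0$. Write $\Delta=C^{1/2}\Omega C^{1/2}-I$. For $U\in\mathcal S_K$ and $a>\|U\|_{\rm S}$,

$$
\langle U,\Delta\rangle-a\,\ell(\Omega)\le\frac{\|U\|_{\rm F}^2}{2(a-\|U\|_{\rm S})}. \tag{21}
$$

To see this, work in an eigenbasis of $\Delta$ and use, for $0\le u<1$,

$$
\sup_{x\ge0}\,(ux-\omega(x))=-u-\log(1-u)\le\frac{u^2}{2(1-u)} .
$$

*Corollary IV.3.* If $\Xi_t(Z)<(1-\varepsilon)t$, then $Q>0$ on $\{\ell=t\}$. By convexity, $Q>0$ on $\{\ell\ge t\}$. So the minimum exists and lies in $\{\ell<t\}$. The function $\varphi\circ\Xi_t$ is finite, nonnegative, even and convex. Apply (8) to it and use Markov's inequality. ∎

*Corollary IV.4.* Put $U=\Pi(Z)$, $x=\|U\|_{\rm F}^2$ and $\mathcal E'=\mathcal E\cap\{\|U\|_{\rm S}\le\varepsilon\}$. By (8), $\mathsf P(\mathcal E')=1-O(\varepsilon)$ and

$$
\mathsf E[x1_{\mathcal E}]\le(1+c_0\varepsilon)^2\,2p/n .
$$

On $\mathcal E'$, (21) shows that $Q$ is coercive, so the minimizer exists. For $1\le\lambda\le2$, let

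$$
m(\lambda)=\sup_{\Omega\in\mathcal V}\big(-\lambda\langle U,\Delta\rangle-D(\Omega)\big).
$$

By (21), $m(\lambda)\le(1+O(\varepsilon))\lambda^2x/2$. Taking $\Delta=-U$ and using the upper bound in (5) gives $m(1)\ge(1-O(\varepsilon))x/2$. Since $\hat s\hat\Omega$ attains $m(1)$,

$$
(\lambda-1)D(\hat s\hat\Omega)\le m(\lambda)-\lambda m(1)\le\lambda(\lambda-1)x/2+O(\varepsilon)x .
$$

Take $\lambda=1+\sqrt\varepsilon$, use $D\ge(1-\varepsilon)\ell$, and take expectations. ∎

*Corollary IV.5.* Let $\bar c=\max_iC_{ii}$ and $q=\log K$. By Bernstein's inequality, each entry of $W_n-C$ has $L^q$ norm $O(\bar c\sqrt{q/N})$. The same bound holds for $\|W_n-C\|_\infty$, since $K^{2/q}=e^2$. Apply (8) with $\psi=\|\cdot\|_\infty^q$. For $c_1$ large enough, it gives $\|Z\|_\infty\le\lambda/2$ on $\mathcal E$, except with probability $1/K$.

The minimizer exists by (6); write $\Omega=\hat s\hat\Omega$. Let $\Sigma$ be the sign matrix of $\Omega-\Theta$ restricted to the support of $\Theta$. Then $\|\Sigma\|_{\rm S}\le d$ and $\|\Sigma\|_{\rm F}^2\le s$. From $Q(\Omega)\le0$ and $1/2\le\gamma\le2$, we get

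$$
\ell(\Omega)/2\le D(\Omega)\le2\gamma\lambda\langle\Sigma,\Omega-\Theta\rangle\le\langle U,\Delta\rangle,\qquad U=4\lambda\Theta^{1/2}\Sigma\Theta^{1/2}.
$$

By assumption, $\|U\|_{\rm S}\le1/8$. Inequality (21) with $a=1/4$ gives

$$
\ell(\Omega)\le16\|U\|_{\rm F}^2\le256\lambda^2s\|\Theta\|_{\rm S}^2 . \qquad∎
$$

*Proposition IV.6.* For $t\le\min_j\tau_j$, we have $\vartheta(t)=t/\bar\tau$. Hence $h\le t_1=16\eta\bar\tau\le\varepsilon\min_j\tau_j$. This gives the claim on $\|y_j-\mu_0\|_R$, and also $w_j^0=(1+O(\varepsilon))\tau_j^{-2}$.

Each $\tau_j^{-2}$ is at most $\varepsilon^{-2}$ times the average of these numbers. Chebyshev's inequality for the random split then gives

$$
w^0\ge(1-O(\varepsilon))\sum_{j=1}^N\tau_j^{-2}
$$

with probability $1-O(\varepsilon)$. Let $\mathcal E'$ be the intersection of this event with $\mathcal E$.

In whitened coordinates, $\hat\mu-\mu=\sum_jw_j\tau_ju_j/\sum_jw_j$. By independence and (19), its conditional mean square for the modified weights is at most

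$$
(1+O(\varepsilon))K/w^0+O(\|\delta\|^2/k).
$$

Finally, $\|\delta\|^2\lesssim\varepsilon^2\eta^2\bar\tau^2\le\varepsilon^{-5}\bar\tau^2/N$, whereas $K/\sum_j\tau_j^{-2}\ge K\varepsilon^2\bar\tau^2/N$. Since $kK\ge\varepsilon^{-20}$, the second term is $O(\varepsilon)$ times the first. ∎

### G. Proof of Proposition V.1

Since $\nabla H\succeq0$, each subproblem satisfies (6) and has a unique solution. Let $F_l$ be its objective, shifted by a constant so that $F_l(\Omega_l)=F(\Omega_l)$. Concavity of $H$ and convexity of $\Phi_R$ give

$$
F\le F_l\le F+B(\cdot,\Omega_l).
$$

In particular, $F(\Omega_l)$ is nonincreasing. Since $F_l+\log\det$ is convex, optimality of $\Omega_{l+1}$ gives

$$
F_l(\Omega_{l+1})+B(\hat\Omega,\Omega_{l+1})\le F_l(\hat\Omega).
$$

Therefore

$$
F(\Omega_{l+1})-F(\hat\Omega)\le B(\hat\Omega,\Omega_l)-B(\hat\Omega,\Omega_{l+1}).
$$

Summing proves the rate. Since $F$ is coercive and lower-semicontinuous with a unique minimizer, $\Omega_l\to\hat\Omega$. ∎
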